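\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{T_{\mathrm{MRCA}}}

\title{A short proof of the $\log\log n$ law for the seed-bank coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blath, Gonz\'alez Casanova, Kurt and Wilke-Berenguer proved that in the seed-bank coalescent, $n$ active lineages need an expected time of order $\log\log n$ to find their most recent common ancestor. We derive the upper and the lower bound from one generator computation and Dynkin's formula, without couplings or auxiliary processes. The proof also gives the leading constant. If dormant lineages wake up at rate $cK$, then for $n$ active and $m$ dormant lineages the expected time is asymptotic to $(cK)^{-1}\log(m+\log(1+n))$ as $n+m\to\infty$. The same computation yields a short proof that the seed-bank coalescent does not come down from infinity.
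\end{abstract}

\section{Introduction}

Many plants and microbes keep part of their population in a dormant state. An ancestral line cannot merge with another one while it is dormant, so such a seed-bank lengthens genealogies and helps to preserve genetic diversity. A basic measure of this effect is the time $\T$ to the most recent common ancestor of a sample.

Kaj, Krone and Lascoux \cite{KKL} found that dormancy over a bounded number of generations only slows the Kingman coalescent down by a constant factor. Blath, Gonz\'alez Casanova, Kurt and Wilke-Berenguer \cite{BGKW} considered dormancy periods comparable to the population size and obtained a different limit, the \emph{seed-bank coalescent}. It was found independently, in a model of metapopulations, by Lambert and Ma \cite{LM}. In this process active lines (``plants'') merge pairwise at rate $1$ and become dormant at rate $c$, while dormant lines (``seeds'') wake up at rate $cK$. The main results of \cite{BGKW} are that the process does not come down from infinity (Theorem~4.1 there) and that $\E[\T]\asymp\log\log n$ for a sample of $n$ plants (Theorem~4.6 there).

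The explanation given in \cite{BGKW} is that $n$ plants quickly turn into about $2c\log n$ seeds, whose number then decays exponentially. The proof of the lower bound uses a coupling with a coloured coalescent and a concentration estimate for the number of seeds. The upper bound requires a second coupling, with a chain in which mergers are suppressed when the number of plants is below the square root of the number of lines. That chain is analysed by a random walk comparison and restart arguments.

Later work has built on these tools. Gonz\'alez Casanova, Pe\~naloza and Siri-J\'egousse \cite{GPS} use the coloured coalescent in their study of branch lengths. Fittipaldi, Gonz\'alez Casanova and Nava \cite{FGN} treat samples with a positive fraction of seeds and show that $\T$ is equivalent in probability to the longest dormancy period. Their argument takes an upper bound from \cite{BGKW} as an input. Closest to the present paper is the work of Jiao \cite{Jiao}, who extends the approach of \cite{BGKW} to a continuum of seed-banks and keeps track of constants. For a single seed-bank, Theorem~1.3 of \cite{Jiao} places $\E[\T]/\log(\log n+m/(2c))$ asymptotically between $1/(cK)$ and $2/(cK)$, where $m$ is the initial number of seeds.

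Here we turn the explanation of \cite{BGKW} directly into a test function. We apply the generator to
\[
\log\bigl(m+a\log(1+\varepsilon n)\bigr).
\]
Outside a finite set of states, the result is at least about $-cK$ if $a<2c$, and at most about $-cK$ if $a>2c$ and $\varepsilon$ is small. Dynkin's formula then gives both bounds with matching constants (Theorem~\ref{thm:tmrca}), which also removes the factor $2$ above. The function inside the outer logarithm shows that the coalescent stays infinite (Theorem~\ref{thm:infinite}).

Estimating hitting times through the drift of a test function is a classical method going back to Foster \cite{Foster}. See \cite{MP} for continuous-time chains, and \cite{BBL,FZ} for generator and martingale arguments for other block-counting processes. Our contribution is the observation that this particular function works on both sides. The proofs use only elementary facts about finite Markov chains.

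Section~\ref{sec:model} recalls the model and contains the generator computation. Section~\ref{sec:properties} deduces the two theorems, and its two subsections do not depend on each other.

\section{The seed-bank coalescent}\label{sec:model}

\subsection{Definition and block-counting process}

Fix $c,K\in(0,\infty)$. A \emph{marked partition} is a partition in which each block is labelled as a plant or as a seed.

\begin{defn}[The seed-bank coalescent \cite{BGKW}]
The seed-bank coalescent on a finite set is the Markov chain on its marked partitions with the following transitions. Each pair of plants merges into one plant at rate $1$, each plant becomes a seed at rate $c$, and each seed becomes a plant at rate $cK$. The seed-bank coalescent on $\N$ is the process whose restriction to every finite subset is such a chain.
\end{defn}

The finite chains are consistent under restriction, because the rates do not depend on the contents of the blocks and a merger does not change the mark. Thus the process on $\N$ exists as their projective limit.

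Let $N_t$ and $M_t$ be the numbers of plants and seeds at time $t$. For a finite sample, the \emph{block-counting process} $Z_t=(N_t,M_t)$ is a Markov chain on $S=\N_0^2\setminus\{(0,0)\}$ with generator
\begin{align*}
Gf(n,m)={}&cn\,[f(n-1,m+1)-f(n,m)]+cKm\,[f(n+1,m-1)-f(n,m)]\\
&+\binom n2[f(n-1,m)-f(n,m)],
\end{align*}
where terms with rate zero are omitted. We write $\P^{n,m}$ and $\E^{n,m}$ when $Z_0=(n,m)$, and put
\[
\T:=\inf\{t\ge0: Z_t=(1,0)\}.
\]
Since $N_t+M_t$ never increases, the chain stays in a finite set determined by its starting point. The state $(1,0)$ can be reached from every state, so $\E^{n,m}[\T]<\infty$. Consequently, Dynkin's formula
\begin{equation}\label{eq:dynkin}
\E^{n,m}[f(Z_\tau)]-f(n,m)=\E^{n,m}\Bigl[\int_0^\tau Gf(Z_t)\,dt\Bigr]
\end{equation}
holds for every function $f\colon S\to\mathbb R$ and every stopping time $\tau\le\T$.

\subsection{A test function}

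For parameters $a,\varepsilon>0$, define a positive function on $S$ by
\[
W(n,m):=m+a\log(1+\varepsilon n).
\]
Thus each seed has weight $1$, and the $n$th plant has weight
\[
d_n:=a\log\Bigl(1+\frac{\varepsilon}{1+\varepsilon(n-1)}\Bigr),\qquad n\ge1.
\]
Clearly
\begin{equation}\label{eq:d}
0<d_n\le a\varepsilon\qquad\text{and}\qquad d_n=\frac an+O(n^{-2}).
\end{equation}
Throughout, implied constants may depend on fixed parameters, but not on the state $(n,m)$. The limit $n+m\to\infty$ allows either coordinate to stay bounded.

\begin{lemma}\label{lem:drift}
On $S$ we have
\begin{equation}\label{eq:GW}
GW=\Bigl(c-\frac a2\Bigr)n-cK(1-d_{n+1})m+O(1).
\end{equation}
Moreover, for each $\lambda>0$, as $n+m\to\infty$,
\begin{equation}\label{eq:GlogW}
W\cdot(G\log W+\lambda)=\Bigl(c-\frac a2\Bigr)n+(\lambda-cK+cKd_{n+1})m+o(n+m).
\end{equation}
\end{lemma}

\begin{proof}
The three transitions have rates $q_i$ and change $W$ by $\Delta_i$, where
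\[
(q_1,\Delta_1)=(cn,\,1-d_n),\qquad
(q_2,\Delta_2)=(cKm,\,d_{n+1}-1),\qquad
(q_3,\Delta_3)=\Bigl(\tbinom n2,\,-d_n\Bigr),
\]
and $d_0:=0$. By \eqref{eq:d}, $nd_n=O(1)$ and $\binom n2d_n=an/2+O(1)$. Since $GW=\sum_iq_i\Delta_i$, this gives \eqref{eq:GW}.

Again by \eqref{eq:d}, the $\Delta_i$ are bounded and $\sum_iq_i\Delta_i^2=O(n+m)$. As $n+m\to\infty$ we have $W\to\infty$, so the expansion $\log(1+x)=x+O(x^2)$ yields
\[
W\cdot G\log W=\sum_iq_iW\log\Bigl(1+\frac{\Delta_i}{W}\Bigr)
=GW+O\Bigl(\frac{n+m}{W}\Bigr)=GW+o(n+m).
\]
Adding $\lambda W=\lambda m+o(n+m)$ and inserting \eqref{eq:GW} proves \eqref{eq:GlogW}.
\end{proof}

\section{Properties of the seed-bank coalescent}\label{sec:properties}

\subsection{Coming down from infinity}

A coalescent started with infinitely many blocks \emph{stays infinite} if, almost surely, it has infinitely many blocks at all times. The following is Theorem~4.1 of \cite{BGKW}. The assertion about seeds concerns positive times, since $M_0$ is prescribed and may be finite.

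\begin{theorem}\label{thm:infinite}
If the seed-bank coalescent on $\N$ starts with infinitely many blocks, then
\[
\P(M_t=\infty\text{ for all }t>0)=1.
\]
In particular, it stays infinite.
\end{theorem}

For $a<2c$, the function $W$ has a large positive drift when there are many plants and few seeds. Started from $(n,0)$, it can only exceed its initial value by gaining seeds. This forces the time $\sigma_r:=\inf\{t\ge0:M_t\ge r\}$ to be short.

\begin{lemma}\label{lem:seeds}
For all $r\in\N$ and $\delta>0$, we have $\P^{n,0}(\sigma_r\le\delta)\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Take $a=c$ and $\varepsilon=1$, and let
\[
\rho:=\inf\{t\ge0:M_t\ge r\text{ or }N_t\le\sqrt n\}\le\T.
\]
By \eqref{eq:GW}, there is a constant $C$ such that
\[
GW(Z_t)\ge\gamma_n:=\frac c2\sqrt n-cKr-C\qquad\text{for }t<\rho.
\]
We always have $M_\rho\le r$ and $N_\rho\le n$, and if $M_\rho<r$ then $N_\rho\le\sqrt n$. Hence
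\[
W(Z_\rho)-W(n,0)\le r-\beta_n\mathbf 1_{\{M_\rho<r\}},
\qquad\text{where }\beta_n:=c\log\frac{1+n}{1+\sqrt n}.
\]
Now \eqref{eq:dynkin} gives
\[
\gamma_n\E^{n,0}[\rho]+\beta_n\P^{n,0}(M_\rho<r)\le r.
\]
Both $\gamma_n$ and $\beta_n$ tend to infinity, and therefore
\[
\P^{n,0}(\sigma_r>\delta)\le\delta^{-1}\E^{n,0}[\rho]+\P^{n,0}(M_\rho<r)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Fix $0<\delta<u$ and $k\in\N$, and let $B_r$ be binomial with parameters $r$ and $e^{-cKu}$. Suppose first that there are infinitely many plants at time $0$. Choose one element from each of $n$ of them, and restrict the coalescent to these elements. The restriction starts from $(n,0)$ and never has more seeds than the full process. By the strong Markov property, the $r$ seeds which it has at its time $\sigma_r$ remain dormant for independent exponential times of rate $cK$. Thus
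\[
\P(M_t\ge k\text{ for all }t\in[\delta,u])\ge\P^{n,0}(\sigma_r\le\delta)\,\P(B_r\ge k).
\]
By Lemma~\ref{lem:seeds}, the left-hand side is at least $\P(B_r\ge k)$. If instead there are infinitely many seeds at time $0$, this bound follows by looking at $r$ of them. In both cases, letting $r\to\infty$ shows that the left-hand side equals $1$. Finally, intersect these events over all $k$ and all rational $0<\delta<u$.
\end{proof}

\subsection{Bounds on the time to the most recent common ancestor}

We now come to the main result, which contains Theorem~4.6 of \cite{BGKW}.

\begin{theorem}\label{thm:tmrca}
Let $c,K\in(0,\infty)$ and put $\ell(n,m):=\log(m+\log(1+n))$. Then
\[
\lim_{n+m\to\infty}\frac{\E^{n,m}[\T]}{\ell(n,m)}=\frac1{cK}.
\]
In particular, for a sample of $n$ plants,
\[
\E^{n,0}[\T]\sim\frac{\log\log n}{cK}\qquad\text{as }n\to\infty.
\]
\end{theorem}

The two halves of the theorem are Propositions~\ref{prop:lower} and~\ref{prop:upper}. The next lemma reduces each of them to reading off the sign of \eqref{eq:GlogW}. For $R\in\N$, let
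\[
\tau_R:=\inf\{t\ge0:N_t+M_t\le R\}\le\T.
\]

\begin{lemma}\label{lem:identity}
Fix $a,\varepsilon,\lambda>0$ and $R\in\N$. Then, uniformly in $(n,m)\in S$,
\begin{equation}\label{eq:identity}
\lambda\,\E^{n,m}[\T]=\ell(n,m)+\E^{n,m}\Bigl[\int_0^{\tau_R}(G\log W+\lambda)(Z_t)\,dt\Bigr]+O(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dynkin}, the expected integral equals
\[
\lambda\,\E^{n,m}[\tau_R]+\E^{n,m}[\log W(Z_{\tau_R})]-\log W(n,m).
\]
The state $Z_{\tau_R}$ lies in the finite set $F=\{(i,j)\in S:i+j\le R\}$. So the middle term is $O(1)$, and the strong Markov property gives
\[
0\le\E^{n,m}[\T]-\E^{n,m}[\tau_R]\le\max_{(i,j)\in F}\E^{i,j}[\T]<\infty.
\]
Finally, $\log W=\ell+O(1)$, because $a\log(1+\varepsilon n)/\log(1+n)$ is bounded away from $0$ and $\infty$ for $n\ge1$.
\end{proof}

\begin{prop}[Lower bound]\label{prop:lower}
We have
\[
\liminf_{n+m\to\infty}\frac{\E^{n,m}[\T]}{\ell(n,m)}\ge\frac1{cK}.
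\]
\end{prop}

\begin{proof}
Let $\lambda>cK$, and take $a=c$ and $\varepsilon=1$. Since $d_{n+1}>0$, the right-hand side of \eqref{eq:GlogW} is at least
\[
\frac c2\,n+(\lambda-cK)m+o(n+m).
\]
Choose $R$ such that this is positive whenever $n+m>R$. The integrand in \eqref{eq:identity} is then positive, so $\lambda\,\E^{n,m}[\T]\ge\ell(n,m)-O(1)$. Divide by $\ell(n,m)$, let $n+m\to\infty$, and then let $\lambda\downarrow cK$.
\end{proof}

\begin{prop}[Upper bound]\label{prop:upper}
We have
\[
\limsup_{n+m\to\infty}\frac{\E^{n,m}[\T]}{\ell(n,m)}\le\frac1{cK}.
\]
\end{prop}

\begin{proof}
Let $0<\lambda<cK$. Take $a=3c$, and $\varepsilon$ so small that $\eta:=cK(1-a\varepsilon)-\lambda>0$. Since $d_{n+1}\le a\varepsilon$, the right-hand side of \eqref{eq:GlogW} is at most
\[
-\frac c2\,n-\eta m+o(n+m).
\]
Choose $R$ such that this is negative whenever $n+m>R$. The integrand in \eqref{eq:identity} is then negative, so $\lambda\,\E^{n,m}[\T]\le\ell(n,m)+O(1)$. Divide by $\ell(n,m)$, let $n+m\to\infty$, and then let $\lambda\uparrow cK$.
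\end{proof}

\begin{rem}
For a sample of $\lfloor\alpha n\rfloor$ plants and $\lfloor\beta n\rfloor$ seeds, with $\alpha\ge0$ and $\beta>0$, Theorem~\ref{thm:tmrca} gives $\E[\T]\sim(\log n)/(cK)$. Together with the case $\alpha>0=\beta$, this proves and sharpens the estimate for mixed samples stated in Remark~4.13 of \cite{BGKW}.
\end{rem}

\end{document}
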